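\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{The Whole Tail of the Smallest Heilbronn-Type Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be the least area of a triangle spanned by $n$ independent uniform points in the unit square, and let $\Delta_n$ be the largest value that $A_n$ can take. We prove that $-\log\Prob(A_n>t)$ has order $\min\{n^3t,\,n\log n\}$ for every $0<t\le(1-1/n)\Delta_n$. For $t\le\varepsilon n^{-2}\log n$ we find its exact asymptotics, given by a convex variational problem for the Radon transform; this range is optimal up to the value of the constant $\varepsilon$. The expectation of $A_n$ is
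$\frac{1}{2n^3}+\frac{4\pi^2+32\log 2-17}{27n^4}+O(n^{-5}\log n)$.
The results extend to simplices in every convex body of every dimension $d\ge2$. The tail estimates are proved with relative entropy.
\end{abstract}

\section{Introduction}

Choose $n$ points in the unit square and let $A_n$ be the area of the smallest triangle that they span. Heilbronn's problem is to estimate the maximum $\Delta_n$ of $A_n$. Koml\'os, Pintz and Szemer\'edi \cite{KPS} proved that $\Delta_n$ is at least of order $n^{-2}\log n$, and Lefmann \cite{Lef} obtained $n^{-d}\log n$ for simplices in dimension $d$. A recent preprint \cite{OAI} raises the planar bound to $n^{-2+\eta}$ for a very small $\eta>0$. In the other direction, Cohen, Pohoata and Zakharov \cite{CPZ} proved $\Delta_n\le n^{-7/6+o(1)}$.

The average case, with independent uniform points, was introduced by Jiang, Li and Vit\'anyi \cite{JLV}. They showed that $\mu_n=\E A_n$ has order $n^{-3}$. Grimmett and Janson \cite{GJ} then proved that $n^3A_n$ converges to an exponential variable, with a Poisson approximation error $O(n^{-1}\log n)$, and that $\mu_n\sim1/(2n^3)$. They also obtained the tail bound
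\begin{equation}\label{eq.GJ}
-\log\Prob(A_n>t)\ \ge\ \mathrm{const}\cdot\min\{n^3t,\ n/\log n\}.
\end{equation}
Schulte and Th\"ale \cite{ST} extended the limit law to simplices spanned by a Poisson process in $\R^d$. The bound (\ref{eq.GJ}) stops improving before $t$ reaches $n^{-2}$, the scale of Heilbronn's original conjecture.

At that scale the closest work is that of Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS} and of Kwan and Pham \cite{KP}. They give a variational formula for the probability that a random vertex set of a finite, locally tree-like hypergraph is independent. It applies in the critical regime, which here corresponds to $n^2t$ being constant, and our formula (\ref{eq.I}) is a continuous counterpart of theirs. To reach the whole tail we need it for $n^2t$ as large as a multiple of $\log n$. We prove it in that range, with a power saving in the error.

\medskip
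{\bf Results:} Let $K\subset\R^d$, $d\ge2$, be a convex body of volume one. From now on $A_n$ is the least volume of a simplex spanned by $d+1$ out of $n$ independent uniform points of $K$, and $\mu_n$ and $\Delta_n$ are its expectation and its maximum. For a function $f$ on $K$, let $Rf(\Pi)$ be its integral over the hyperplane $\Pi$. With the invariant measure $d\Pi$ of Section~\ref{sec.geom}, put
\begin{equation}\label{eq.I}
\kappa(f)=\frac{2}{d+1}\int(Rf)^{d+1}\,d\Pi,\qquad
I(c)=\min_f\Big\{\int_Kf\log f+c\,\kappa(f)\Big\},
\end{equation}
where the minimum is over probability densities on $K$. In the plane, $\kappa(f)$ is the constant of \cite{GJ}. We prove three statements.

\begin{enumerate}
\item[(I)] {\em The order of the whole tail} (Corollary~\ref{cor.whole}). For large $n$ and all $0<t\le(1-1/n)\Delta_n$, the quantity $-\log\Prob(A_n>t)$ lies between two positive constant multiples of
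\[ \min\{n^{d+1}t,\ n\log n\}. \]
\item[(II)] {\em Exact asymptotics} (Corollary~\ref{cor.exact}). There are $\varepsilon,\gamma>0$ such that, uniformly for $0<t\le\varepsilon n^{-d}\log n$,
\[ -\log\Prob(A_n>t)=\big(1+O(n^{-\gamma})\big)\,n\,I(n^dt). \]
This is false if $\varepsilon$ is replaced by a large constant.
\item[(III)] {\em The second term of the expectation} (Corollaries~\ref{cor.mean} and \ref{cor.square}). We find it for every $K$. For the unit square,
\[ \mu_n=\frac1{2n^3}+\frac{4\pi^2+32\log2-17}{27\,n^4}+O\Big(\frac{\log n}{n^5}\Big). \]
\end{enumerate}

For example, in a disk of unit area $-\log\Prob(A_n>t)$ is asymptotic to $2n^3t$ when $n^2t\to0$. It is asymptotic to $\frac{\pi^2}{6}n^3t$ when $n^2t\to\infty$ and $n^2t\le\varepsilon\log n$. After that it has order $n\log n$ all the way to $(1-1/n)\Delta_n$. We do not determine the leading constant in this last range, and we obtain no new bound on $\Delta_n$ itself.

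\medskip
{\bf Technique:} Where \cite{JLV} measures the information in one arrangement by Kolmogorov complexity, we measure the information in a distribution of arrangements by relative entropy. For the upper bound on the tail we reveal a conditioned arrangement point by point. Bounding correlations by entropy increments is the idea of the pinning lemma \cite{Mon,RT}; entropy arguments for lower tails appear in \cite{KS,JPPS}. The geometric input is that the Radon transform gains half a derivative, a smoothing effect akin to the one behind Roth's method (see \cite{CPZ}), and that $\kappa$ is convex.

For the lower bound we follow \cite{KPS,AKPSS} in passing to a hypergraph without short cycles. We then select vertices at random, guided by a stationary point of the free energy, as is also done in \cite{JPPS}. The selection uses capped martingale weights, a device of Johansson \cite{Joh}; see \cite{FM,MS} for related processes. The proof of (III) refines the sequential conditioning of Boppana and Spencer \cite{BS}.

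\section{Relative Entropy and Notation}

Logarithms are natural. The relative entropy of probability measures is $D(\mu\|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$. For a density $f$ on $K$ we write $H(f)=\int f\log f\ge0$.

{\bf Standard facts:} We use the chain rule for $D$ and the following inequalities. For every event $E$,
\begin{equation}\label{eq.ent1}
D(\mu\|\nu)\ge\nu(E)\ \text{ if }\mu(E)=0,\qquad
-\log\nu(E)\le\frac{D(\mu\|\nu)+\log2}{\mu(E)}\ \text{ if }\mu(E)>0.
\end{equation}
Both follow because $D$ does not increase when we record only whether $E$ occurs. For probability densities $f,g$,
\begin{equation}\label{eq.ent2}
\int(\sqrt f-\sqrt g)^2\le D(f\|g),\qquad \|f-g\|_1^2\le2D(f\|g).
\end{equation}

\begin{notation}
Put $r=d+1$. Fix a threshold $0<t\le1/2$ and put $c=n^dt$. A simplex is {\em small} if its volume is at most $t$, and $\chi(x_1,\dots,x_r)$ is the indicator of this property. An arrangement is {\em good} if it spans no small simplex.

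The points $X_1,X_2,\dots$ are independent and uniform in $K$. For an $r$-set $e$ of indices, $B_e$ is the event that the corresponding simplex is small. Let $P_m$ be the probability that $X_1,\dots,X_m$ is good, so that $P_m=1$ for $m\le d$, and let $L_m=-\log P_m$. With $\kappa_0=\kappa(1_K)$, put
\[ \delta=\frac1{200r^2},\qquad \varepsilon=\frac{\delta}{(r+1)\kappa_0}. \]
The letter $C$ and all implied constants depend only on $K$, and $n$ is large in terms of $K$. The symbol $\tO$ also hides a power of $\log n$.
\end{notation}

\section{Hyperplanes and Small Simplices}\label{sec.geom}

Write a hyperplane as $\Pi=\{x:x\cdot u=s\}$ with $u\in S^{d-1}$ and $s\in\R$. Put $d\Pi=\frac12\,du\,ds$, where $du$ is surface measure. Let $V=V(x_1,\dots,x_d)$ be the $(d-1)$-dimensional volume of the simplex on $d$ points. The Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} states that, for integrable $F$,
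\begin{equation}\label{eq.BP}
\int_{(\R^d)^d}F=(d-1)!\int d\Pi\int_{\Pi^d}F\,V .
\end{equation}

Suppose that $x_1$ is fixed and $x_2,\dots,x_d$ are independent and uniform in a fixed convex body in $\R^k$, where $k\in\{d-1,d\}$. Then
\begin{equation}\label{eq.V}
\Prob(V\le s)\le Cs^{k-d+2}.
\end{equation}
Indeed, $V=h_2\cdots h_d/(d-1)!$, where $h_j$ is the distance from $x_j$ to the affine hull of the earlier points. Given those points, $\Prob(h_j\le s)\le Cs^{k-j+2}$. So for $j<d$ the conditional expectation of $h_j^{-(k-d+2)}$ is bounded. Integrating over $x_d,x_{d-1},\dots,x_2$ in turn gives (\ref{eq.V}).

For $1\le j\le d$, let $\varphi(x_1,\dots,x_j)=\E\chi(x_1,\dots,x_j,X_{j+1},\dots,X_r)$.

\begin{lemma}\label{lem.overlap}
There is a $\beta=Ct^2\log(1/t)$ such that, for all $x\in K$ and $1\le j\le d$,
\[ \varphi(x)\le Ct,\qquad \E\varphi(x,X_2,\dots,X_j)^2\le\beta . \]
Hence $\Prob(B_e\cap B_{e'})\le\beta$ for all $e\ne e'$, and this probability is $O(t^2)$ if $|e\cap e'|\le1$.
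\end{lemma}

\begin{proof}
Given $d$ vertices, the last vertex of a small simplex lies in a slab of width $2dt/V$. Thus $\varphi(x_1,\dots,x_d)\le\min\{1,Ct/V\}$. By (\ref{eq.V}) with $k=d$, this has mean $O(t)$ and second moment $O(t^2\log(1/t))$. Jensen's inequality gives the cases $j<d$. Finally, $B_e$ and $B_{e'}$ are independent given the shared points.
\end{proof}

The next lemma counts small simplices with weights. It assumes no regularity of the weights, which is essential later. Functions on $K$ are extended by zero.

\begin{lemma}\label{lem.count}
If $g_0,\dots,g_d$ are measurable functions on $K$ with $|g_i|\le1$, then
\[ \int\chi(x_0,\dots,x_d)\prod_{i=0}^dg_i(x_i)\,dx=2\,d!\,t\int\prod_{i=0}^dRg_i\,d\Pi+O(t^{3/2}). \]
If $g_0=1_K$, the error is $O(t^2\log(1/t))$.
\end{lemma}

\begin{proof}
Let $\Pi+h$ be the hyperplane with parameters $(u,s+h)$. By (\ref{eq.BP}) the left side equals
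\[ (d-1)!\int d\Pi\int_{\Pi^d}V\prod_{i=1}^dg_i(x_i)\int_{|h|\le dt/V}Rg_0(\Pi+h)\,dh . \]
Replacing $Rg_0(\Pi+h)$ by $Rg_0(\Pi)$ gives the main term. Put
\[ \omega(h)=\int_{\Pi\cap K\ne\emptyset}|Rg_0(\Pi+h)-Rg_0(\Pi)|\,d\Pi . \]
Each section $\Pi\cap K$ lies in a $(d-1)$-dimensional ball of radius $\operatorname{diam}K$. So the error is at most $C\,\E\big[V\int_{|h|\le dt/V}\omega(h)\,dh\big]$, where $V$ is now formed from $d$ uniform points of that ball. By (\ref{eq.V}), $\Prob(V\le s)\le Cs$.

The Fourier transform of $s\mapsto Rg_0(u,s)$ is $\tau\mapsto\hat g_0(\tau u)$. Cauchy--Schwarz, Plancherel and $|e^{i\tau h}-1|^2\le2|\tau h|$ give
\[ \omega(h)^2\le C|h|\iint|\tau|\,|\hat g_0(\tau u)|^2\,d\tau\,du\le C|h|\,\big(\|g_0\|_1^2+\|g_0\|_2^2\big)\le C|h| . \]
Here we used $|\tau|\le|\tau|^{d-1}$ for $|\tau|\ge1$. The error is therefore at most $Ct^{3/2}\,\E V^{-1/2}=O(t^{3/2})$.

If $g_0=1_K$, then $s\mapsto Rg_0(u,s)$ is bounded, and unimodal by Brunn's theorem. Hence $\omega(h)\le C\min\{|h|,1\}$, and the error is at most $Ct\,\E\min\{t/V,1\}=O(t^2\log(1/t))$.
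\end{proof}

We record two consequences. First, for $0\le g\le M$,
\begin{equation}\label{eq.T}
T(g):=\int\chi\,g^{\otimes r}=r!\,t\,\kappa(g)+O(M^rt^{3/2}).
\end{equation}
Second, define the bounded function
\[ \psi(x)=\int_{S^{d-1}}\operatorname{vol}_{d-1}\big(K\cap(x+u^\perp)\big)^d\,du . \]
Fubini's theorem gives $\int\psi g=2\int(R1_K)^d\,Rg\,d\Pi$, and in particular $\int_K\psi=r\kappa_0$. Take $g_1$ to be the sign of $\varphi-d!\,t\psi$ and all other $g_i$ equal to $1_K$. Then Lemma~\ref{lem.count} gives
\begin{equation}\label{eq.psi}
\int_K|\varphi(x)-d!\,t\,\psi(x)|\,dx=O(t^2\log(1/t)).
\end{equation}

\begin{lemma}\label{lem.rate}
Let $\kappa_*$ be the infimum of $\kappa(f)$ over probability densities on $K$.
\begin{enumerate}
\item[(a)] For $c>0$ the minimum in (\ref{eq.I}) is attained. A minimizer $f$ satisfies $H(f)\le\kappa_0c$, $\kappa(f)\le\kappa_0$ and $f\le e^{r\kappa_0c}$ almost everywhere.
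\item[(b)] $0<\kappa_*c\le I(c)\le\kappa_0c$ and $I(c)=\kappa_0c-O(c^2)$. As $c\to\infty$, $I(c)/c\to\kappa_*$.
\item[(c)] If $d=2$, then $\kappa_0=2$. For the disk, $\kappa_*=\pi^2/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $H$ and $\kappa$ are convex, and lower semicontinuous on $L^1$ by Fatou's lemma. So they are weakly lower semicontinuous. The sublevel sets of $H$ are uniformly integrable, hence weakly compact, and a minimizer $f$ exists. Comparison with $1_K$ gives $H(f)+c\kappa(f)\le\kappa_0c$.

Suppose that $E=\{f>e^{r\kappa_0c}\}$ has mass $a=\int_Ef>0$. For small $\tau>0$ put $f_\tau=f(1-\tau1_E)/(1-\tau a)$. Then $\kappa(f_\tau)\le(1-\tau a)^{-r}\kappa(f)$. The derivative of $H(f_\tau)+c(1-\tau a)^{-r}\kappa(f)$ at $\tau=0$ is
\[ a\big(H(f)+rc\kappa(f)\big)-\int_Ef\log f<0, \]
which contradicts minimality.

(b) The function $s\mapsto Rf(u,s)$ is a probability density on an interval whose length is the width $w(u)$ of $K$. By H\"older's inequality,
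\begin{equation}\label{eq.width}
\kappa(f)\ge\frac1r\int_{S^{d-1}}w(u)^{-d}\,du>0 .
\end{equation}
Convexity gives $\kappa(f)\ge\kappa_0+\int_K\psi(f-1)$, and (\ref{eq.ent2}) gives $H(f)\ge\frac12\|f-1_K\|_1^2$. Hence $I(c)\ge\kappa_0c-\frac12\|\psi\|_\infty^2c^2$. Truncating and renormalizing shows that $\kappa_*$ is also the infimum over bounded densities. These have finite entropy, so $I(c)/c\to\kappa_*$.

(c) For $d=2$, formula (\ref{eq.BP}) with $F=1_{K^2}$ reads $1=\frac13\int(R1_K)^3\,d\Pi$. On the disk of radius $a=\pi^{-1/2}$, the density $1/(2\pi a\sqrt{a^2-|x|^2})$ has integral $1/(2a)$ over every chord. It therefore gives equality in (\ref{eq.width}), with value $\frac{2\pi}{3}(2a)^{-2}=\pi^2/6$.
\end{proof}

\section{Lower Bound}

To show that good arrangements are not too rare, we draw a pool of somewhat more than $n$ points and select a good subset of it at a small cost in entropy. The selection is a combinatorial problem, and we treat it first.

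A {\em cycle of length} $\ell\ge2$ in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices taken cyclically. A hypergraph is {\em uncrowded} if it has no cycle of length at most four. Given weights $p_v\ge0$ on $[N]=\{1,\dots,N\}$ with average $\theta>0$, put $p_U=\prod_{v\in U}p_v$ and
\[ W_v=\sum_{e\ni v}p_{e\setminus v},\qquad F(p)=\sum_vp_v\log\frac{p_v}{\theta}+\sum_ep_e . \]
A {\em $\theta$-random set} contains each vertex independently with probability $\theta$.

\begin{lemma}\label{lem.round}
Let $\cH$ be an uncrowded $r$-uniform hypergraph on $[N]$. Suppose that $6p_ve^{W_v}\le\rho\le1/2$ for all $v$, and put $Q=\rho\sum_v\big(1+(\rho^d\deg v)^2\big)$. Then there is a random set $\Xi\subseteq[N]$, containing only vertices with $p_v>0$, such that:
\begin{enumerate}
\item[(a)] $\E|\Xi|=\theta N$ and $\Var|\Xi|\le2Q$;
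\item[(b)] $\Xi$ can be made independent by deleting vertices whose expected number is at most $2\sqrt\rho\,Q$;
\item[(c)] the relative entropy of $\Xi$ with respect to a $\theta$-random set is at most $F(p)+4\sqrt\rho\,Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $e$, let $v(e)$ be its largest vertex, $u(e)$ its second largest, and $e^\circ$ the set of the other $d-1$ vertices. Start with weights $w(v)=p_v$. For $i=1,\dots,N$ perform the following step.
\begin{itemize}
\item Let $q_i$ be the current value of $w(i)$. Choose $\xi_i\in\{0,1\}$ with conditional mean $q_i$, and set $w(i)=\xi_i$.
\item For each edge $e$ such that $u(e)=i$, $\xi=1$ on $e^\circ$ and $w(v(e))\le\rho/2$, multiply $w(v(e))$ by $(1-\xi_i)/(1-q_i)$.
\end{itemize}
Let $\Xi=\{i:\xi_i=1\}$. Two edges share at most one vertex, so a weight is updated at most once in each step. By induction $w(v)\le\rho$ before step $v$, and in particular $q_v\le\rho$. Each weight is a martingale, so $\E q_v=\E\xi_v=p_v$.

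Say that step $i$ {\em touches} $a$ if $a=i$ or some edge $e$ has $(u(e),v(e))=(i,a)$. Only touched weights can change.

\begin{claim}\label{cl.touch}
If $v(e)=v(e')=v$, where possibly $e=e'$, then no step touches two vertices of $(e\cup e')\setminus\{v\}$.
\end{claim}

\begin{proof}
Suppose that step $i$ touches two such vertices $a$ and $b$. They are joined by one of $e,e'$, or by both through $v$. They are also joined by one edge with largest vertex $a$ or $b$, or by two such edges through $i<v$. The latter edges differ from $e$ and $e'$. So the two paths form a cycle of length at most four.
\end{proof}

Put $S_e=q_{u(e)}\prod_{a\in e^\circ}\xi_a$. This is a product of the weights on $e\setminus v(e)$, each stopped at a fixed step. By Claim~\ref{cl.touch} a step changes at most one factor, so the product is a martingale and $\E S_e=p_{e\setminus v(e)}$. For the same reason $S_e$ and $S_{e'}$ are uncorrelated if $e\ne e'$ and $v(e)=v(e')$.

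Let $S_v=\sum_{e:\,v(e)=v}S_e$, $W'_v=\E S_v$ and $y_v=\rho^d\deg v$. Then $W'_v\le W_v\le y_v$. Since $0\le S_e\le\rho$, we have $\Var S_v\le\rho W'_v$. Therefore
\[ \eta_v:=\E\,|(1+\rho)S_v-W'_v|\le\sqrt{\rho y_v}+\rho y_v\le2\sqrt\rho\,(1+y_v^2),
\quad\text{so}\quad\rho\sum_v\eta_v\le2\sqrt\rho\,Q . \]
The update rule also gives
\begin{equation}\label{eq.q}
q_v\le p_v\prod_{e:\,v(e)=v}(1-S_e)^{-1}\le p_v\exp\big((1+\rho)S_v\big).
\end{equation}

(a) The total weight is a martingale that starts at $\theta N$ and ends at $|\Xi|$. Let $m_i$ count the edges with $u(e)=i$ and $\xi=1$ on $e^\circ$. The increment at step $i$ is $(\xi_i-q_i)(1-z_i)$, where $z_i$ is determined by the earlier steps and $0\le z_i\le\rho m_i$. The sets $e^\circ$ with $u(e)=i$ are disjoint, and any $j$ given vertices all lie in $\Xi$ with probability at most $\rho^j$. Hence $\rho^2\E m_i^2\le\rho y_i+y_i^2\le1+2y_i^2$. It follows that $\Var|\Xi|\le\sum_i\rho(1+\rho^2\E m_i^2)\le2Q$.

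(b) If $e\subseteq\Xi$, then $w(v(e))$ was not set to zero at step $u(e)$. So it exceeded $\rho/2$ at that step and stayed unchanged until step $v(e)$. It thus suffices to delete the $v\in\Xi$ with $q_v>\rho/2$. By (\ref{eq.q}) and the hypothesis, $q_v>\rho/2$ implies $(1+\rho)S_v-W'_v>\log3>1$. This has probability at most $\eta_v$, so the expected number of deletions is at most $\rho\sum_v\eta_v$.

(c) The relative entropy of a coin with mean $q\le\rho$ with respect to one with mean $\theta\le\rho$ is at most
\[ q\log\frac q\theta+(\theta-q)+\frac{(\theta-q)^2}{1-\theta}. \]
Apply the chain rule with $q=q_v$. The middle terms have total expectation zero. The last terms contribute at most $2N\rho^2\le2\sqrt\rho\,Q$. By (\ref{eq.q}),
\[ \E\,q_v\log\frac{q_v}\theta\le p_v\log\frac{p_v}\theta+\E\,q_v(1+\rho)S_v\le p_v\log\frac{p_v}\theta+p_vW'_v+\rho\eta_v . \]
Since $\sum_vp_vW'_v=\sum_ep_e$, part (c) follows.
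\end{proof}

\begin{theorem}\label{thm.lower}
If $1/n\le c\le\varepsilon\log n$, then
\[ \Prob(A_n>t)\ge\exp\big(-nI(c)-O(n^{1-1/(100r)})\big). \]
\end{theorem}

\begin{proof}
In this range $t=\tO(n^{-d})$ and $\beta=\tO(n^{-2d})$. Put
\[ N=\lceil n^{1+1/(10r)}\rceil,\qquad s=\lceil n^{1-1/(80r)}\rceil,\qquad n'=n+2s,\qquad\theta=n'/N . \]
The pool is $X_1,\dots,X_N$, and $\cH_0$ is the hypergraph of its small simplices. Let $f$ attain $I(c)$. By Lemma~\ref{lem.rate} we may assume $f\le n^\delta$.

\begin{claim}\label{cl.pool}
With probability at least $1/2$ there is a set $U\subseteq[N]$ such that the hypergraph $\cH$ on $[N]$ formed by the edges of $\cH_0$ inside $U$ has these properties. It is uncrowded, $\sum_v(\deg v)^2=\tO(N\theta^{-2d})$, and some weights $p$ supported on $U$ with sum $n'$ satisfy $F(p)\le nI(c)+O(s\log n)$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem.overlap}, the expected number of pairs of edges sharing at least two vertices is $O(N^{2d}\beta)$. If there is no such pair, a shortest cycle of length $\ell\in\{3,4\}$ is {\em loose}: consecutive edges share one vertex and other pairs of edges are disjoint. A loose cycle has $d\ell$ vertices, and its probability is
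\[ \int\prod_{i=1}^\ell\varphi(x_i,x_{i+1})\,dx\le\beta^{\ell/2}, \]
because the trace of the $\ell$th power of a symmetric kernel is at most the $\ell$th power of its Hilbert--Schmidt norm. Since $N^d\sqrt\beta=O(n^{1/10})$, the expected number of all these pairs and loose cycles is $O(n^{2/5})$. With probability $1-o(1)$ there are at most $\sqrt n$ of them. Remove one vertex from each to obtain $U$.

In $\cH_0$ we have
\[ \E\sum_v(\deg v)^2\le C(N^rt+N^{2d+1}\beta)=\tO(N\theta^{-2d}). \]
Markov's inequality gives the degree bound with probability $1-o(1)$.

Let $Z=\theta^r\sum_{e\in\cH_0}\prod_{v\in e}f(X_v)$. By (\ref{eq.T}), $\E Z\le nc\,\kappa(f)+O(s\log n)$. Disjoint $r$-sets contribute independently, so
\[ \Var Z\le\theta^{2r}n^{2r\delta}\,\E\sum_v(\deg v)^2=\tO(n^{1+2r\delta}). \]
By Chebyshev's inequality, with probability $1-o(1)$ we have $Z\le nc\,\kappa(f)+O(s\log n)$ and
\[ \frac1N\sum_{v\in U}f(X_v)=1+O(n^{-1/4}),\qquad\frac1N\sum_{v\in U}f(X_v)\log f(X_v)=H(f)+O(n^{-1/4}). \]
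(The removed vertices change these averages by only $\tO(n^{\delta-1/2})$.) On $U$ take $p_v=\lambda\theta f(X_v)$, where $\lambda=1+O(n^{-1/4})$ makes the sum equal to $n'$. Then $F(p)\le nH(f)+nc\,\kappa(f)+O(s\log n)$.
\end{proof}

Fix a pool as in Claim~\ref{cl.pool}. Let $p$ minimize $F$ among all weights supported on $U$ with sum $n'$. The derivative of $x\log x$ at $0$ is $-\infty$, so $p_v>0$ on $U$. By the Lagrange condition, $\log(p_v/\theta)+W_v$ has a constant value $\Lambda$ on $U$. Jensen's inequality gives $\sum_vp_v\log(p_v/\theta)\ge0$, and hence
\[ n'\Lambda=\sum_vp_v\log\frac{p_v}\theta+r\sum_ep_e\le rF(p)\le r\kappa_0cn+O(s\log n). \]
By the choice of $\varepsilon$, this gives $\Lambda\le\delta\log n$. So Lemma~\ref{lem.round} applies with $\rho=6\theta n^\delta$, and
\[ Q=O(n^{1+2r\delta}),\qquad\sqrt\rho\,Q=O(n^{1-3/(80r)})=O(s^2/n). \]

Call a subset of the pool {\em successful} if it has at most $n+3s$ points and contains a good arrangement of $n$ points. The set $\Xi$ is successful if $\big||\Xi|-n'\big|\le s$ and at most $s$ deletions are needed. By parts (a) and (b) of Lemma~\ref{lem.round}, this has probability $1-O(s/n)$. By part (c) and (\ref{eq.ent1}), a $\theta$-random subset of our pool is successful with probability at least $\exp(-nI(c)-O(s\log n))$.

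Now average over the pool. Given the indices of a $\theta$-random subset, its points are independent and uniform. So it is successful with probability at most $\binom{n+3s}{n}P_n\le e^{O(s\log n)}P_n$. Comparing the two estimates gives $L_n\le nI(c)+O(s\log n)$.
\end{proof}

\section{Upper Bound}

We now reveal a uniformly chosen good arrangement one point at a time. After $k$ points, the next two must avoid every pair of positions that forms a small simplex with $d-1$ revealed points. This makes them dependent, and their dependence is exactly the increase in entropy cost from one point to the next. Lemma~\ref{lem.count} measures the forbidden pairs, however irregular the conditional density has become. Convexity of $\kappa$ then lets us return to the unconditional density.

\begin{theorem}\label{thm.upper}
If $1/n\le c\le\varepsilon\log n$, then
\[ \Prob(A_n>t)\le\exp\big(-nI(c)+O(n^{1-1/(4r)})\big). \]
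\end{theorem}

\begin{proof}
Keep $t$ fixed and put $\Phi(m)=mI(m^dt)$ for $0\le m\le n$. Use the minimizer for $\Phi(m-1)$ as a competitor for $\Phi(m)$; for $m=1$ use $1_K$. Lemma~\ref{lem.rate}(a) then gives
\[ \Phi(m)-\Phi(m-1)\le\kappa_0c+rn^dt\,\kappa_0\le\delta\log n . \]
Choose $m\in\{0,\dots,n\}$ to maximize $\Phi(m)-L_m$. Then $P_m>0$, and
\begin{equation}\label{eq.ratio}
P_{m-j}/P_m\le n^{j\delta}\qquad(0\le j\le m).
\end{equation}
It suffices to show that $\Phi(m)-L_m\le Cn^{1-1/(4r)}$. This is clear for $m\le d$, so assume $m\ge r$.

Let $(Y_1,\dots,Y_m)$ be uniform on the good arrangements. This sequence is exchangeable. By (\ref{eq.ratio}), any $j$ of its points have joint density at most $n^{j\delta}$. For $0\le k<m$, let $f_k$ be the conditional density of $Y_m$ given $Y_1,\dots,Y_k$. It is also the conditional density of every other unrevealed point, it depends symmetrically on $Y_1,\dots,Y_k$, and $(f_k)$ is a martingale.

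The density $f_{m-1}$ is uniform on the set of admissible last points. If that set has volume $a$, then $\int f_{m-1}^2=1/a$, while the first $m-1$ points have density $a/P_m$. Together with Jensen's inequality this shows that, for all $k$,
\begin{equation}\label{eq.L2}
\E\int f_k^2\le\E\int f_{m-1}^2\le P_{m-1}/P_m\le n^\delta .
\end{equation}
Put $h_k=\E H(f_k)$, and for $k\le m-2$ put $i_k=h_{k+1}-h_k=\E D(f_{k+1}\|f_k)\ge0$. By (\ref{eq.L2}) and Jensen's inequality, $\sum_ki_k\le h_{m-1}\le\delta\log n$. The chain rule gives
\begin{equation}\label{eq.chain}
L_m=\sum_{k=0}^{m-1}h_k=mH(f_0)+\sum_{k=0}^{m-2}(m-1-k)\,i_k .
\end{equation}

Let $M=n^{1/(2r)}$ and $g_k=\min\{f_k,M\}$. For $d-1\le k\le m-2$ put
\[ b_k=\E\iint\chi(Y_{k-d+2},\dots,Y_k,x,y)\,g_k(x)g_k(y)\,dx\,dy . \]

\begin{claim}\label{cl.info}
$i_k\ge\binom k{d-1}b_k-\tO(M^2n^{2d\delta-2})$.
\end{claim}

\begin{proof}
Given $Y_1,\dots,Y_k$, take the relative entropy of the law of $(Y_{k+1},Y_{k+2})$ with respect to $f_k\otimes f_k$. Its expectation is $i_k$. For each $(d-1)$-set $S\subseteq[k]$ let $E_S=\{(x,y):\chi(Y_S,x,y)=1\}$. The pair $(Y_{k+1},Y_{k+2})$ avoids all the sets $E_S$. By (\ref{eq.ent1}) and inclusion--exclusion,
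\[ i_k\ge\E\int_{\bigcup_SE_S}g_k\otimes g_k\ge\sum_S\E\int_{E_S}g_k\otimes g_k-M^2\sum_{S\ne S'}\E\operatorname{vol}(E_S\cap E_{S'}). \]
By exchangeability every term of the first sum equals $b_k$. The second sum has at most $n^{2d-2}$ terms. Each is at most $n^{2d\delta}\beta$, by the bound on joint densities and Lemma~\ref{lem.overlap}.
\end{proof}

\begin{claim}\label{cl.replace}
With $j=k-d+1$,
\[ b_k\ge\E T(g_j)-CM^d\sqrt{n^{d\delta}\beta}\,\sum_{l=0}^{d-2}\sqrt{i_{j+l}} . \]
\end{claim}

\begin{proof}
For $0\le l\le d-1$ let
\[ a_l=\E\int\chi(Y_{j+1},\dots,Y_{j+l},x_1,\dots,x_{r-l})\prod_{\nu=1}^{r-l}g_{j+l}(x_\nu)\,dx . \]
Then $a_0=\E T(g_j)$ and $a_{d-1}=b_k$. Let $l\le d-2$. In $a_l$, bound the factor $g_{j+l}(x_1)$ by $f_{j+l}(x_1)$, which is the conditional density of $Y_{j+l+1}$. This replaces $x_1$ by $Y_{j+l+1}$. Then change the remaining factors, at most $d$ of them, from $g_{j+l}$ to $g_{j+l+1}$ one at a time. We get
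\[ a_l\le a_{l+1}+dM^{d-1}\,\E\int|g_{j+l+1}(x)-g_{j+l}(x)|\,\varphi(Y_{j+1},\dots,Y_{j+l+1},x)\,dx . \]
Here $\varphi$ has at most $d$ arguments, so $\E\int\varphi^2\le n^{d\delta}\beta$. Moreover
\[ |g_{j+l+1}-g_{j+l}|\le2\sqrt M\,\big|\sqrt{f_{j+l+1}}-\sqrt{f_{j+l}}\big| , \]
so (\ref{eq.ent2}) gives $\E\int|g_{j+l+1}-g_{j+l}|^2\le4Mi_{j+l}$. Apply Cauchy--Schwarz and sum over $l$.
\end{proof}

\begin{claim}\label{cl.convex}
$\E T(g_j)\ge r!\,t\,\big(\kappa(f_0)-Cn^{r\delta}/M-CM^r\sqrt t\,\big)$.
\end{claim}

\begin{proof}
Let $\bar g=\E g_j$. By (\ref{eq.T}) and convexity of $\kappa$, we have $\E T(g_j)\ge r!\,t\,\kappa(\bar g)-CM^rt^{3/2}$. Now $\bar g\le f_0\le n^\delta$, and by (\ref{eq.L2}),
\[ \int(f_0-\bar g)=\E\int(f_j-M)_+\le n^\delta/M . \]
Hence $\kappa(f_0)-\kappa(\bar g)\le2\int(Rf_0)^d\,R(f_0-\bar g)\,d\Pi\le Cn^{r\delta}/M$.
\end{proof}

Substitute the three claims into (\ref{eq.chain}). We use $\sum_k(m-1-k)\binom k{d-1}=\binom mr$ for the main term. For the errors we use $(m-1-k)\binom k{d-1}\le n^d$ and $\sum_k\sqrt{i_k}\le\sqrt{n\delta\log n}$. The result is
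\[ L_m\ge mH(f_0)+r!\binom mr t\,\kappa(f_0)-\tO\Big(M^2n^{2d\delta}+M^dn^{1/2+d\delta}+\frac{n^{1+r\delta}}M+nM^r\sqrt t\Big). \]
Since $\sqrt t=\tO(1/n)$, the error is $\tO(n^{1-1/(2r)+r\delta})=O(n^{1-1/(4r)})$. The first two terms add up to at least $r!\binom mrm^{-r}\Phi(m)\ge\Phi(m)-O(\log n)$.
\end{proof}

\section{The Expected Volume}

The expectation is governed by thresholds $t$ of order $n^{-r}$, where $c$ has order $1/n$. For small $c$ we can be more precise by excluding the small simplices one after another. Let $\sigma^2=\Var\psi(X_1)$.

\begin{theorem}\label{thm.small}
There is a $c_0>0$ such that, for $0<c\le c_0$,
\[ -\log\Prob(A_n>t)=r!\binom nr\kappa_0t-\frac{\sigma^2}2nc^2+O\big(nc^3+c^2\log(1/t)\big). \]
\end{theorem}

\begin{proof}
Let $p=\Prob(B_e)$, and let $q=\Prob(B_e\cap B_{e'})$ for $|e\cap e'|=1$. Put $\zeta=c^2+(c/n)\log(1/t)$, so that $n^{d-1}\beta=O(t\zeta)$. For a family $\cF$ of $r$-subsets of $[n]$, let $G(\cF)$ be the event that no $B_e$ with $e\in\cF$ occurs. Let $\cF-U$ consist of the members of $\cF$ disjoint from $U$.

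\begin{claim}\label{cl.decouple}
For $|U|\le3r$ we have $\Prob(G(\cF))\ge(1-Cc)\,\Prob(G(\cF-U))$. If the event $E$ depends only on the points indexed by $U$, then
\[ \Prob(E\mid G(\cF))\le(1+Cc)\,\Prob(E), \]
and if $|U|\le2r$, then also
\[ \Prob(E\mid G(\cF))\ge\Prob(E)-C\sum_{e\in\cF,\ e\cap U\ne\emptyset}\Prob(E\cap B_e). \]
\end{claim}

\begin{proof}
Take $c_0$ so small that $2^dn^dp\le1/2$. We show by induction on $|\cF|$ that $\Prob(G(\cF))\ge(1-2^dn^dp)\,\Prob(G(\cF-\{v\}))$ for every $v$, as in the proof of the local lemma. We may assume that some member of $\cF$ contains $v$. The induction hypothesis, applied $d$ times to subfamilies of $\cF-\{v\}$, gives
\[ \Prob(G(\cF-\{v\}))-\Prob(G(\cF))\le\sum_{e\in\cF,\ e\ni v}p\,\Prob(G(\cF-e))\le n^dp\,2^d\,\Prob(G(\cF-\{v\})). \]
Iterating proves the first assertion. The second follows because $E$ is independent of $G(\cF-U)$. For the third, bound $\Prob(E\mid G(\cF))$ below by $\Prob(E\cap G(\cF)\mid G(\cF-U))$. Then use a union bound, and apply the second assertion to the events $E\cap B_e$.
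\end{proof}

\begin{claim}\label{cl.triple}
Fix $e$. The sum of $\Prob(B_e\cap B_{e'}\cap B_{e''})$ over all $e'\ne e''$ with $|e\cap e'|=1$, $|e\cap e''|\le1$ and $e''\cap(e\cup e')\ne\emptyset$ is $O(t\zeta)$.
\end{claim}

\begin{proof}
If $e''$ has $j$ elements outside $e\cup e'$, there are $O(n^{d+j})$ choices. For $j=d$ the probability is $O(t^3)$, and the total is $O(tc^2)$. Now let $j\le d-1$. A probability of $O(t\beta)$ then gives a total of $O(n^{2d-1}t\beta)=O(t\zeta)$. This bound holds by Lemma~\ref{lem.overlap} if $e$ meets $e'\cup e''$ in just one element.

Otherwise $e$ meets $e'\cup e''$ in two elements, $a\in e'\setminus e''$ and $b\in e''\setminus e'$. The probability is then $\iint\varphi(x,y)\Gamma(x,y)\,dx\,dy$, where
\[ \Gamma(x,y)=\Prob(B_{e'}\cap B_{e''}\mid X_a=x,\ X_b=y). \]
If $|e'\cap e''|\le d-1$, condition on the points of $e'\cap e''$. Cauchy--Schwarz and Lemma~\ref{lem.overlap} give $\Gamma\le\beta$, so the probability is again $O(t\beta)$. If $|e'\cap e''|=d$, then $j=0$. Since $\Gamma\le Ct$ and $\iint\Gamma\le\beta$, Cauchy--Schwarz bounds the probability by $C\beta\sqrt t$. The total is $O(n^d\beta\sqrt t)=O(t\zeta)$, because $n\sqrt t\le\sqrt c$.
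\end{proof}

Order the $r$-subsets of $[n]$. Fix one of them, $e$, and let $\cF$ consist of the earlier ones. Let $\cN$ be the members of $\cF$ that meet $e$, let $\cN_1$ be those that meet it in exactly one element, and put $m_e=|\cN_1|$. Then $m_e=O(n^d)$ and $|\cN\setminus\cN_1|=O(n^{d-1})$. With $\Prob^*=\Prob(\,\cdot\mid G(\cF-e))$,
\[ \Prob(B_e\mid G(\cF))=\frac{\Prob^*(B_e\cap G(\cN))}{\Prob^*(G(\cN))} . \]

Consider the denominator. By Claim~\ref{cl.decouple} and Lemma~\ref{lem.overlap}, it is bounded away from zero, and $\Prob^*(B_{e'})=p+O(tc+n^{d-1}\beta)$ for $e'\in\cN$. Only $O(n^{2d-1})$ pairs in $\cN$ share two or more elements. So the sum of $\Prob^*(B_{e'}\cap B_{e''})$ over all pairs in $\cN$ is $O(n^{2d}t^2+n^{2d-1}\beta)=O(\zeta)$. Inclusion--exclusion gives
\[ \Prob^*(G(\cN))=1-m_ep+O(\zeta). \]

In the numerator we have $\Prob^*(B_e)=p$, and ignoring $\cN\setminus\cN_1$ costs $O(n^{d-1}\beta)$. Claims~\ref{cl.decouple} and \ref{cl.triple} give
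\[ \sum_{e'\in\cN_1}\Prob^*(B_e\cap B_{e'})=m_eq+O(t\zeta),\qquad
\sum_{e'\ne e''\in\cN_1}\Prob^*(B_e\cap B_{e'}\cap B_{e''})=O(t\zeta). \]
So the numerator is $p-m_eq+O(t\zeta)$. Dividing, and using $t^2=O(t\zeta)$, we find
\[ -\log\big(1-\Prob(B_e\mid G(\cF))\big)=p-m_e(q-p^2)+O(t\zeta). \]

Summing over $e$ gives $L_n$ on the left, with total error $O(nc\zeta)$. The sum of the $m_e$ is the number of unordered pairs of $r$-sets sharing exactly one element, which is $n^{2d+1}/(2\,d!^2)+O(n^{2d})$. Finally, (\ref{eq.psi}) and $\varphi(x)\le Ct$ give
\[ p=r!\,\kappa_0t+O(t^2\log(1/t)),\qquad q-p^2=\Var\varphi(X_1)=d!^2\sigma^2t^2+O(t^3\log(1/t)). \]
Substituting these proves the theorem.
\end{proof}

\begin{corollary}\label{cor.mean}
For every convex body $K$ of volume one,
\[ \mu_n=\frac1{\kappa_0n^r}+\Big(\frac{r(r-1)}{2\kappa_0}+\frac{\sigma^2}{\kappa_0^3}\Big)\frac1{n^{r+1}}+O\Big(\frac{\log n}{n^{r+2}}\Big). \]
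\end{corollary}

\begin{proof}
For $0<x\le\log^2n$, Theorem~\ref{thm.small} gives
\[ \Prob(n^rA_n>x)=e^{-\kappa_0x}\Big(1+\frac{r(r-1)\kappa_0x+\sigma^2x^2}{2n}+O\Big(\frac{(1+x^4)\log n}{n^2}\Big)\Big). \]
Integrate over $x$. Since $A_n\le1$, the range $x>\log^2n$ contributes at most $n^r\,\Prob(n^rA_n>\log^2n)$, which is smaller than every power of $1/n$.
\end{proof}

The same expansion shows that the Kolmogorov distance from $n^rA_n$ to its exponential limit has exact order $1/n$.

\begin{corollary}\label{cor.square}
In the plane, $\mu_n=1/(2n^3)+a_K/n^4+O(n^{-5}\log n)$. For the disk $a_K=5/3$, and for the square
\[ a_K=\frac{4\pi^2+32\log2-17}{27}=1.6540\ldots \]
\end{corollary}

\begin{proof}
Let $\ell(\alpha)$ be the distance from a point of $K$ to the boundary in direction $\alpha$, and put $J=\int_0^\pi\ell(\alpha)\ell(\alpha+\pi)\,d\alpha$. Since $\int_0^{2\pi}\ell^2=2$, we have $\psi=4+4J$. As $\int_K\psi=6$, the mean of $J$ is $1/2$. Corollary~\ref{cor.mean} therefore gives $a_K=1+2\int_KJ^2$. In the disk $J=1-\pi|x|^2$, which is uniformly distributed on $[0,1]$. This gives $5/3$.

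In the square it suffices, by symmetry, to consider points $(x,y)$ with $0<y<x<1/2$. The chords of positive slope contribute to $J$ the amount
\[ \int_0^\infty\min\Big\{1-x,\frac{1-y}z\Big\}\min\Big\{x,\frac yz\Big\}\,dz=y(1-x)\Big(2+\log\frac{x(1-y)}{y(1-x)}\Big). \]
In the same way those of negative slope contribute $xy\big(2+\log\frac{(1-x)(1-y)}{xy}\big)$. Put $u=1-2x$, $v=1-2y$ and $\lambda(v)=\log\frac{1+v}{1-v}$. Then $J=\frac12(1-v)\big(2+\lambda(v)-u\lambda(u)\big)$. Using $\int_0^vu\lambda(u)\,du=v-\frac12(1-v^2)\lambda(v)$, we obtain
\begin{align*}
2\int_KJ^2&=\iint_{0<u<v<1}(1-v)^2\big(2+\lambda(v)-u\lambda(u)\big)^2\,du\,dv\\
&=\int_0^1\Big[2(1-v-2v^2+3v^3-v^4)\,\lambda+\big(1-v-\tfrac53v^2+2v^3-\tfrac13v^5\big)\lambda^2\Big]\,dv .
\end{align*}
Write $l=\log2$. Integration by parts, together with $\int_0^1\lambda(v)/(1+v)\,dv=\pi^2/12$, gives
\[
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\ \hline
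\int_0^1v^k\lambda\,dv&2l&1&\frac{2l+1}3&\frac23&\frac{4l+3}{10}&\\[3pt]
\int_0^1v^k\lambda^2\,dv&\frac{\pi^2}3&4l&\frac{\pi^2+12}9&\frac{8l+1}3&&\frac{92l+19}{45}
\end{array}
\]
Hence $2\int_KJ^2=(4\pi^2+32l-44)/27$.
\end{proof}

\section{The Whole Tail}

It remains to combine the three theorems.

\begin{corollary}\label{cor.exact}
Let $\gamma=1/(200r)$. Uniformly for $0<t\le\varepsilon n^{-d}\log n$,
\[ -\log\Prob(A_n>t)=\big(1+O(n^{-\gamma})\big)\,n\,I(n^dt). \]
\end{corollary}

\begin{proof}
If $c\ge n^{-\gamma}$, then Theorems~\ref{thm.lower} and \ref{thm.upper} give $L_n=nI(c)+O(n^{1-2\gamma})$, while $nI(c)\ge\kappa_*n^{1-\gamma}$. If $c<n^{-\gamma}$, then $(c/n)\log(1/t)=O(n^{-1}\log n)$. So Theorem~\ref{thm.small} and Lemma~\ref{lem.rate}(b) show that $L_n$ and $nI(c)$ are both equal to $(1+O(n^{-\gamma}))\,\kappa_0nc$.
\end{proof}

\begin{corollary}\label{cor.whole}
There are constants $C_1,C_2>0$ such that, for all large $n$ and all $0<t\le(1-1/n)\Delta_n$,
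\[ C_1\min\{n^{d+1}t,\ n\log n\}\le-\log\Prob(A_n>t)\le C_2\min\{n^{d+1}t,\ n\log n\}. \]
\end{corollary}

\begin{proof}
Let $t_0=\varepsilon n^{-d}\log n$. For $t\le t_0$, use Corollary~\ref{cor.exact} and Lemma~\ref{lem.rate}(b). For $t>t_0$ the minimum has order $n\log n$, and the left inequality follows from the case $t=t_0$ by monotonicity.

For the right inequality, take an arrangement that attains $\Delta_n$. The volume of a simplex is a Lipschitz function of its vertices in $K$. So the arrangement stays good if every point moves by at most $h=\Delta_n/(Cn)$. By convexity, the part of $K$ within distance $h$ of one of its points has volume at least $(h/\operatorname{diam}K)^d$. Since $\Delta_n\ge t_0\ge n^{-d}$, we obtain
\begin{equation}\label{eq.plateau}
-\log\Prob(A_n>t)\le dn\log\frac{\operatorname{diam}K}h\le dr\,n\log n+O(n).
\end{equation}
\end{proof}

\begin{remark}
The range of Corollary~\ref{cor.exact} is optimal up to the constant $\varepsilon$. Let $t=(2dr/\kappa_*)\,n^{-d}\log n$. If $\Prob(A_n>2t)=0$, the formula fails at $2t$. Otherwise $\Delta_n>2t$, so (\ref{eq.plateau}) applies at $t$, whereas $nI(n^dt)\ge2dr\,n\log n$. Then the formula fails at $t$. The largest admissible $\varepsilon$, and the leading constant of $-\log\Prob(A_n>t)$ beyond it, remain open.
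\end{remark}

\end{document}
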